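\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\noindent\textbf{\Large Curvature-induced Robin bound states \\[.2em] by completing the square}

\begin{quote}
We give a short proof of the theorem of Exner and Minakov on the bound states of the Laplacian in a planar domain bounded by an infinite curve with a strongly attractive Robin condition. The existence of the eigenvalues, their two-term asymptotics and the refined lower bounds all follow from one integration by parts. The simplification rests on the fact that a simple infinite curve contains no full circle. It implies that for a large coupling $\beta$ the whole spectrum is bounded below by $-(\beta+\gamma^*/2)^2$, where $\gamma^*>0$ is the maximum of the curvature. This is stronger than the original bounds, and it makes a comparison of individual eigenvalues with those of a one-dimensional operator unnecessary.
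\end{quote}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction} \label{sect: intro}

An attractive wall can guide a quantum particle, and a bend in the wall can trap it. The simplest model of this effect is the Laplacian in a planar domain with a Robin condition of strength $\beta>0$. For a halfplane the spectrum is $[-\beta^2,\infty)$ and there are no bound states. Exner and Minakov \cite{EM} proved that if the boundary is asymptotically straight and its curvature has a positive maximum $\gamma^*$, then arbitrarily many eigenvalues appear as $\beta\to\infty$, each behaving as $-\beta^2-\gamma^*\beta+\OO(\beta^{2/3})$. Their theorem also contains lower bounds with an explicit constant term, given by the eigenvalues of a Schr\"odinger operator on the boundary.

The proof in Ref.~\cite{EM} follows the treatment of bounded domains in Refs.~\cite{Pa13,EMP}. It uses Dirichlet--Neumann bracketing, a unitary straightening of a boundary strip, estimating operators with separated variables, three lemmata on one-dimensional eigenvalue problems, and a second bracketing for the essential spectrum. Later, Pankrashkin and Popoff obtained the remainder $\OO(\beta^{1/2})$ for bounded $C^4$ domains in any dimension \cite{PP15}. They also found an effective boundary operator which covers non-compact boundaries and gives the eigenvalues up to $\OO(1)$ \cite{PP16}. For the bottom of the spectrum, Kova\v{r}\'{\i}k and Pankrashkin \cite{KP} obtained the two leading terms by an exponential trial function and an estimate along each normal separately. These results leave the constant term undetermined, so they do not give the refined bounds of Ref.~\cite{EM}. Complete expansions are known when the curvature has a unique non-degenerate maximum \cite{HK}.

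Our aim is to prove the entire theorem by a direct computation. The idea is the following. Along a normal at which the curvature is $\gamma$, the lowest energy is approximately $-(\beta+\frac12\gamma)^2-\frac14\gamma^2$. For large $\beta$ the particle is confined to the part of the boundary where $\gamma=\gamma^*$. This part consists of points and circular arcs, each shorter than $2\pi/\gamma^*$, because the boundary does not close up. Confinement to such an arc costs more than $\pi^2(2\pi/\gamma^*)^{-2}=\frac14(\gamma^*)^2$, which is just what is needed to cancel the negative term above. One thus expects the bound $-(\beta+\frac12\gamma^*)^2$ for the \emph{ground state}. It is stronger than the bounds of Ref.~\cite{EM} for \emph{all} the eigenvalues, so these need not be told apart.

To prove this bound we complete the square in the quadratic form, which is the classical vector-field method of Barta, Hersch and Protter \cite{Ba,He,Pr}. The same identity controls the essential spectrum and evaluates the trial functions. The latter are concentrated near a point of maximal curvature, as in Refs.~\cite{Pa13,EMP,PP15}. The competition between curvature and confinement to an arc is also visible in a result of Pankrashkin \cite{Pa24}: if the Robin condition is imposed only on a boundary arc of constant curvature $\gamma$ and length $\ell$, with the Neumann condition elsewhere, the lowest eigenvalue is $-\beta^2-\gamma\beta-\frac12\gamma^2+\pi^2\ell^{-2}+o(1)$. We have not found in the literature the observation that $\ell<2\pi/\gamma^*$ removes the need for a comparison operator, nor the resulting lower bound.

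In Section~\ref{sect: problem} we recall the theorem and derive it from a stronger statement, which is proved in Section~\ref{sect: proof}. The only outside results used are the min-max principle, Weyl's criterion and Rellich's theorem. Section~\ref{sect: disc} explains why the bound fails for a disc.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Robin problem in a domain bounded by an infinite curve}
\label{sect: problem}

Let $\Omega\subset\R^2$ be a domain whose boundary is a simple infinite curve $\Gamma:\R\to\R^2$, parametrized by arc length with $\Omega$ on its left. We write $\nu=(-\Gamma_2',\Gamma_1')$ for the inner normal, define the curvature by $\Gamma''=\gamma\nu$, and put
\[
\Phi(s,u):=\Gamma(s)+u\nu(s)\,,\qquad \gamma^*:=\sup\gamma\,,\qquad \gamma_+:=\sup|\gamma|\,.
\]
The hypotheses of Ref.~\cite{EM} are the following:
\begin{enumerate}[(i)]
\setlength{\itemsep}{-3pt}
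\item the boundary has a neighborhood of constant width in $\Omega$ without self-intersections, that is, $\Phi$ maps $\R\times(0,a_0)$ injectively into $\Omega$ for some $a_0>0$,
\item $\Gamma$ is of class $C^4$,
\item $|\gamma(s)|\le c\,(1+s^2)^{-(1+\eps)/2}$ for some $c,\eps>0$,
\item $\gamma'$ and $\gamma''$ are bounded.
\end{enumerate}
Hypothesis (i) is stated there in two equivalent forms; for the other one see Remark~\ref{rem: collar}. The Robin Laplacian $H_\beta$ is the self-adjoint operator in $L^2(\Omega)$ associated with the closed semibounded form
\[
q_\beta[f]=\int_\Omega|\nabla f|^2\,\d x-\beta\int_\Gamma|f|^2\,\d s\,,\qquad f\in H^1(\Omega)\,.
\]
Its discrete eigenvalues, repeated according to multiplicity, are denoted by $\lambda_1(\beta)\le\lambda_2(\beta)\le\cdots$. The operator $S=-\frac{\d^2}{\d s^2}-\frac14\gamma^2$ in $L^2(\R)$ has essential spectrum $[0,\infty)$, and we denote its discrete eigenvalues by $\mu_1\le\dots\le\mu_M<0$.

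\begin{theorem}[Exner and Minakov \cite{EM}] \label{thm: EM}
Assume (i)--(iv) and $\gamma^*>0$. For every $N\in\N$ there is a $\beta_N>0$ such that $H_\beta$ has at least $N$ discrete eigenvalues whenever $\beta>\beta_N$. For each fixed $j$ and $\beta\to\infty$,
\begin{equation}\label{two-term}
\lambda_j(\beta)=-\beta^2-\gamma^*\beta+\OO\big(\beta^{2/3}\big)\,,
\end{equation}
and moreover
\begin{equation}\label{refined}
\lambda_j(\beta)\ge-\Big(\beta+\frac{\gamma^*}{2}\Big)^2+\OO\Big(\frac{\log\beta}{\beta}\Big)+
\begin{cases}\mu_j\,, & j\le M\,,\\ 0\,, & j>M\,.\end{cases}
\end{equation}
\end{theorem}

\noindent We shall prove somewhat more under weaker hypotheses.

\begin{theorem} \label{thm: main}
Assume (i), (ii), $\gamma^*>0$, and $\gamma(s)\to0$ as $|s|\to\infty$. Then
\begin{equation}\label{lower}
H_\beta\ge-\Big(\beta+\frac{\gamma^*}{2}\Big)^2
\end{equation}
for all sufficiently large $\beta$. Furthermore, for every $N\in\N$ there are $\beta_N,C_N>0$ such that for $\beta>\beta_N$ the operator $H_\beta$ has at least $N$ eigenvalues below its essential spectrum, and
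\begin{equation}\label{upper}
\lambda_N(\beta)\le-\beta^2-\gamma^*\beta+C_N\beta^{1/2}.
\end{equation}
\end{theorem}

\noindent Theorem~\ref{thm: EM} follows at once. The inequalities \eqref{lower} and \eqref{upper} give \eqref{two-term} with the remainder $\OO(\beta^{1/2})$. Since $\mu_j<0$, the inequality \eqref{lower} gives \eqref{refined} for all $j$, with no error term.

\begin{remark} \label{rem: collar}
{\rm The other form of (i) requires that, for some $d>0$, the $d$-neighborhoods in $\Omega$ of $\Gamma(s)$ and $\Gamma(s')$ be disjoint whenever $|s-s'|>3d$. For completeness we check that it implies our form. The expression
\[
\big(\Phi(s',u')-\Phi(s,u)\big)\cdot\Gamma'(s)=\int_s^{s'}\big(1-u'\gamma(\sigma)\big)\,\Gamma'(\sigma)\cdot\Gamma'(s)\,\d\sigma
\]
is nonzero if $0<|s-s'|\le1/\gamma_+$ and $0\le u'<1/\gamma_+$. For $1/\gamma_+\le|s-s'|\le3d$ the chord $|\Gamma(s)-\Gamma(s')|$ has a positive lower bound, because $\Gamma$ is simple and $\gamma\to0$ at infinity. Hence for a small $a_0<d$ the closed normal segments of length $a_0$ at $s\ne s'$ are disjoint if $|s-s'|\le3d$. If the segment at $s$ first returned to the boundary at $\Gamma(s')$, or met the segment at $s'$ within $\Omega$, the two $d$-neighborhoods would intersect. This would force $|s-s'|\le3d$, a contradiction.}
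\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm: main}}
\label{sect: proof}

Throughout the proof $\beta$ is large, and
\[
a:=\beta^{-1/2},\qquad \Sigma:=\Phi\big(\R\times(0,a)\big)\,,\qquad w(s,u):=1-u\gamma(s)\,.
\]
We may suppose that $a<a_0$ and $\frac12\le w\le2$ on $\Sigma$. All the $\OO$-terms are uniform in $(s,u)$; in particular, $1/w=1+\OO(\beta^{-1/2})$. Since $\Phi_s=w\Gamma'$ and $\Phi_u=\nu$, the pair $(s,u)$ is an orthogonal coordinate system on $\Sigma$, in which
\[
\d x=w\,\d s\,\d u\,,\qquad |\nabla f|^2=|f_u|^2+|f_s/w|^2.
\]
The symbol $\|\cdot\|$ denotes the $L^2$ norm. We begin with the identity on which everything rests.

\begin{lemma} \label{l: square}
Let $p$ be a real function on $\R\times[0,a]$ such that $p$ and $p_u$ are bounded and continuous, and let $t=t(s)$ be a real function in $C_0^\infty(\R)$. Put
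\[
W:=p^2-p_u+\frac{\gamma p}{w}+t^2+\frac{t'}{w}\,.
\]
Then every $f\in H^1(\Omega)$ satisfies
\begin{multline}\label{square}
\int_\Sigma|\nabla f|^2\,\d x+\int_\R\Big[\,pw|f|^2\Big]_{u=0}^{u=a}\,\d s\\
=\int_\Sigma\Big(|f_u+pf|^2+|f_s/w-tf|^2-W|f|^2\Big)\,\d x\,.
\end{multline}
\end{lemma}
\emph{Proof:} Expanding the squares and using $w_u=-\gamma$, we find
\[
\Big(|f_u+pf|^2+|f_s/w-tf|^2-W|f|^2\Big)w=|\nabla f|^2w+\big(pw|f|^2\big)_u-\big(t|f|^2\big)_s\,.
\]
Integrate this over $\R\times(0,a)$. \hfill $\Box$

\medskip

Next we choose $t$. This is the step in which the simplicity of $\Gamma$ is exploited.

\begin{lemma} \label{l: arcs}
There are a real $t\in C_0^\infty(\R)$ and a $\delta>0$, both independent of $\beta$, such that for all large $\beta$
\[
\beta^2+\beta\gamma+\frac{\gamma^2}{2}+t'+t^2\le\Big(\beta+\frac{\gamma^*}{2}\Big)^2-\delta\quad\text{on }\R\,.
\]
\end{lemma}
\emph{Proof:} The set $K:=\{s:\gamma(s)=\gamma^*\}$ is nonempty and compact. Its connected components are points or closed intervals shorter than $\ell:=2\pi/\gamma^*$, since otherwise $\Gamma$ would run through a full circle and meet itself. Each component therefore lies in an open interval shorter than $\ell$ with endpoints outside $K$. Finitely many such intervals cover $K$. Cutting them at all their endpoints, we cover $K$ by \emph{disjoint} open intervals $I_1,\dots,I_n$, each shorter than $\ell$.

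Let $s_i$ be the midpoint of $I_i$. Choose $\omega>\frac12\gamma^*$ with $\omega|I_i|<\pi$ for all $i$, and a real $\eta\in C_0^\infty(I_1\cup\dots\cup I_n)$ equal to one near $K$. Define
\[
t(s):=-\eta(s)\,\omega\tan\big(\omega(s-s_i)\big)\quad\text{for } s\in I_i\,,
\]
and $t:=0$ elsewhere. On $K$ we have $t'+t^2=-\omega^2$, so the bounded continuous function
\[
G:=\tfrac12\gamma^2-\tfrac14(\gamma^*)^2+t'+t^2
\]
takes there the negative value $\frac14(\gamma^*)^2-\omega^2=:-2\delta$. The set $\{G\ge-\delta\}$ is closed and disjoint from $K$. As $\gamma\to0$ at infinity, $\gamma^*-\gamma$ has a positive lower bound on this set. Hence $G-\beta(\gamma^*-\gamma)\le-\delta$ on all of $\R$ for large $\beta$, which is the claim. \hfill $\Box$

\medskip

\noindent\emph{The lower bound.} We apply Lemma~\ref{l: square} with this $t$ and with
\[
p:=k\tanh\Big(k\Big(\frac a2-u\Big)\Big)-\frac{\gamma}{2w}\,,\qquad k=k(s):=\beta+\frac{\gamma(s)}{2}+\beta^{-2}.
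\]
(Thus $p=-\psi_u/\psi$ for $\psi=w^{-1/2}\cosh(k(\frac a2-u))$. The factor $w^{-1/2}$ and the shift $\frac12\gamma$ are those familiar from Refs.~\cite{EM,EMP}.) Since $\tanh x\ge1-2\e^{-2x}$ and $ka=\beta^{1/2}+o(1)$, for large $\beta$ we have
\[
p(s,0)\ge\beta+\beta^{-2}-2k\e^{-ka}\ge\beta\,,\qquad p(s,a)\le-\beta+\OO(1)\le0\,.
\]
The left-hand side of \eqref{square} is therefore at most $q_\beta[f]$. Dropping the two squares on the right, we get
\begin{equation}\label{basic}
q_\beta[f]\ge-\int_\Sigma W|f|^2\,\d x\,,\qquad f\in H^1(\Omega)\,.
\end{equation}
To compute $W$, write $p=r-m$ with $m:=\gamma/(2w)$. Then $r_u=r^2-k^2$ and $m_u=2m^2$, so that $p^2-p_u+2mp=k^2+m^2$. Consequently,
\begin{equation}\label{W}
W=k^2+\frac{\gamma^2}{4w^2}+t^2+\frac{t'}{w}=\beta^2+\beta\gamma+\frac{\gamma^2}{2}+t'+t^2+\OO\big(\beta^{-1/2}\big)\,.
\end{equation}
By Lemma~\ref{l: arcs}, $W\le(\beta+\frac12\gamma^*)^2$ for large $\beta$, and \eqref{basic} yields \eqref{lower}.

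\medskip

\noindent\emph{The essential spectrum.} Fix $R$ such that $\gamma(s)\le\frac14\gamma^*$ for $|s|\ge R$. By \eqref{W} we have $W\le\beta^2+\frac12\gamma^*\beta$ for these $s$ and large $\beta$, so \eqref{basic} gives
\[
q_\beta[f]\ge-\Big(\beta^2+\frac{\gamma^*\beta}{2}\Big)\|f\|^2-\Big(\beta+\frac{\gamma^*}{2}\Big)^2\int_{\Sigma\cap\{|s|<R\}}|f|^2\,\d x\,.
\]
If $\lambda\in\sigma_\mathrm{ess}(H_\beta)$, Weyl's criterion provides an orthonormal sequence $f_n$ with $\|(H_\beta-\lambda)f_n\|\to0$. Then $q_\beta[f_n]\to\lambda$, so the sequence is bounded in the form domain $H^1(\Omega)$. It also converges weakly to zero. By Rellich's theorem the embedding of $H^1$ into $L^2$ is compact on the rectangle $(-R,R)\times(0,a)$, hence the last integral tends to zero for $f=f_n$. Thus
\begin{equation}\label{ess}
\inf\sigma_\mathrm{ess}(H_\beta)\ge-\beta^2-\tfrac12\gamma^*\beta\,.
\end{equation}

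\medskip

\noindent\emph{The upper bound.} Take a point $s^*$ with $\gamma(s^*)=\gamma^*$, and put $b:=\beta^{-1/4}$ and $J:=(s^*,s^*+b)$. Consider the $N$-dimensional subspace of $H^1(\Omega)$ formed by the functions
\[
f=\chi(s)\varphi(u)\,,\qquad \varphi(u):=\e^{-\beta u}-\e^{-\beta a},
\]
on $J\times(0,a)$, extended by zero, where $\chi$ is a linear combination of $\sin(j\pi(s-s^*)/b)$, $j=1,\dots,N$. For $p=\beta$ and $t=0$ the identity \eqref{square} reads
\[
q_\beta[f]=\int_\Sigma\Big(|f_u+\beta f|^2+|f_s/w|^2-\Big(\beta^2+\frac{\beta\gamma}{w}\Big)|f|^2\Big)\,\d x\,.
\]
We estimate the three terms in turn. As $\varphi\ge\frac14$ on $(0,1/\beta)$, we have $\|f\|^2\ge\frac12\|\chi\|^2\|\varphi\|^2\ge\|\chi\|^2/(32\beta)$. Since $f_u+\beta f=-\beta\e^{-\beta a}\chi$, it follows that
\[
\int_\Sigma|f_u+\beta f|^2\,\d x\le2a\beta^2\e^{-2\beta a}\|\chi\|^2\le64\,\beta^{5/2}\e^{-2\sqrt\beta}\,\|f\|^2\le\|f\|^2.
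\]
From $\|\chi'\|\le(\pi N/b)\|\chi\|$ we get
\[
\int_\Sigma|f_s/w|^2\,\d x\le2\|\chi'\|^2\|\varphi\|^2\le4\pi^2N^2\beta^{1/2}\|f\|^2.
\]
Finally, $\gamma\in C^2$ and $\gamma'(s^*)=0$, so $\gamma/w=\gamma^*+\OO(b^2+a)=\gamma^*+\OO(\beta^{-1/2})$ on $J\times(0,a)$. Altogether, on our subspace,
\[
q_\beta[f]\le E\,\|f\|^2,\qquad E:=-\beta^2-\gamma^*\beta+C_N\beta^{1/2},
\]
with $C_N$ independent of $\beta$. By \eqref{ess}, $E<\inf\sigma_\mathrm{ess}(H_\beta)$ once $\beta$ exceeds some $\beta_N$. The min-max principle \cite[Sec.~XIII.1]{RS} then shows that $H_\beta$ has at least $N$ eigenvalues not exceeding $E$. This proves \eqref{upper} and the theorem. \hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with a closed boundary} \label{sect: disc}

The bound \eqref{lower} does not follow from a local bound on the curvature alone, as the following known example shows.

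\begin{example}
{\rm For the disc of radius $R$ one has $\gamma\equiv\gamma^*=1/R$, and separation of variables \cite[Sec.~2]{EMP} gives
\[
\lambda_1(\beta)=-\Big(\beta+\frac{1}{2R}\Big)^2-\frac{1}{4R^2}+\OO\big(\beta^{-1}\big)\,.
\]
Thus \eqref{lower} fails, and the deficit is the lowest eigenvalue $-\frac14R^{-2}$ of the periodic version of $S$. The step of the proof which breaks down is Lemma~\ref{l: arcs}. For a periodic $t$ the mean of $t'+t^2$ is non-negative, so this function cannot be negative along the whole circle.}
\end{example}

\end{document}
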